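\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\date{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\sc A $T(1)$ theorem and the Harnack inequality for double}

\centerline{\sc divergence form equations with measurable coefficients}

\vspace*{0.4cm}

{\small
{\bf Abstract.}
We consider the stationary Kolmogorov equation $L^{*}\varrho=0$ with a uniformly elliptic, merely measurable diffusion matrix and show that the regularity of its solutions is decided by one scalar distribution,
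$L^{*}1=\partial_{x_i}\partial_{x_j}a^{ij}-\partial_{x_i}b^i$.
In every dimension, the equation has positive local solutions in a fractional Campanato class of continuous functions if and only if $L^{*}1$ is the Laplacian of a function of the same class. In this case the Harnack inequality holds for nonnegative solutions in the corresponding Sobolev space. In the plane, and in all dimensions for Cordes or VMO matrices, the criterion applies to the usual H\"older classes. For example, in the plane the Harnack inequality holds as soon as each $a^{ij}$ is H\"older continuous in one of the variables $x_i$, $x_j$. The same is true in higher dimensions for H\"older exponents above an explicit number less than one. The theorem of Hasminskii is extended to these equations.
}

\section{Introduction}

The subject of this paper is the stationary Kolmogorov equation, also called the elliptic equation in double divergence form,
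\begin{equation}\label{eq1}
\partial_{x_i}\partial_{x_j}\bigl(a^{ij}\varrho\bigr)-\partial_{x_i}\bigl(b^i\varrho\bigr)=0
\end{equation}
in a domain $\Omega\subset\R^d$, $d\ge2$. The matrix $A=(a^{ij})$ is symmetric, bounded and uniformly positive definite, and the coefficients are only Borel measurable. Put
$$
L\psi=\tr(AD^2\psi)+\langle b,\nabla\psi\rangle
$$
and denote the left-hand side of \eqref{eq1} by $L^{*}\varrho$. By a solution we mean a function $\varrho$ such that $\varrho$ and $|b|\varrho$ are locally integrable and
$$
\int_\Omega \varrho\, L\psi\,dx=0\qquad\text{for all }\psi\in C_0^\infty(\Omega).
$$
A probability solution is a nonnegative solution with integral one.

Ellipticity alone does not make solutions continuous: if $A=aI$ and $b=0$, then $1/a$ is a solution. Bauman \cite{Bauman1} found an unbounded nonnegative solution even for a continuous matrix. What remains true for measurable matrices is higher integrability (see \cite{FS}, and \cite{CTW}, \cite{HW} for optimal exponents) and the regularity of quotients of solutions \cite{Bauman2}.

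The solutions themselves are continuous if $A$ satisfies Dini's condition \cite{Sj}, \cite{BSH17} or has Dini mean oscillation \cite{DK}. The Harnack inequality in these two cases was proved for $b=0$ in \cite{Mam} and \cite{DEK}. Bogachev, R\"ockner and Shaposhnikov \cite{BRS} extended it to $b\in L^p_{loc}$, $p>d$, by means of Zvonkin's transform. For later developments see \cite{GK}, \cite{DKL} and the survey \cite{Kim}; the asymptotics at a single point is studied in \cite{MM}. Another line of work assumes that $A$ has integrable derivatives \cite{BKR}, \cite{book}, or that $A\in VMO$ has an integrable divergence \cite{Lee}.

All these conditions are only sufficient, and they restrict every entry of $A$. The first open question listed in \cite{BRS} asks for optimal conditions for the Harnack inequality. We address it in the following two forms.

$\bullet$ Which condition on the coefficients is necessary and sufficient for the existence of positive solutions with a prescribed degree of continuity?

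$\bullet$ Is there a counterpart of the De Giorgi--Nash--Moser theorem for \eqref{eq1}, that is, a Harnack inequality for matrices with no continuity, even in the mean?

Both answers are given in terms of a single scalar function $\sigma$, defined up to a harmonic summand by
\begin{equation}\label{sigma}
\Delta\sigma=L^{*}1=\partial_{x_i}\partial_{x_j}a^{ij}-\partial_{x_i}b^i .
\end{equation}
As in the theorem of David and Journ\'e \cite{DJ}, the operator has to be tested only on the constant function. Let $I\le A\le KI$, and let $b\in L^d_{loc}$ (with a slightly higher exponent if $d=2$).

(i) The main result is Theorem \ref{main}. It concerns a scale $X^s_\omega$ of spaces of continuous functions, defined by Campanato estimates in $H^s$ with a Dini modulus $\omega$. Let
\begin{equation}\label{sstar}
s_*<s<1,\qquad s_*=1-\Bigl(1+\frac d4(K-1)^2\Bigr)^{-1/2}.
\end{equation}
For an arbitrary measurable $A$, equation \eqref{eq1} has positive local solutions of class $X^s_\omega$ \emph{if and only if} $\sigma\in X^s_\omega$. In this case all solutions in $H^s_{loc}$ belong to $X^s_\omega$, and the nonnegative ones satisfy the Harnack inequality. In particular, it suffices that $\sigma\in C^\alpha$ with some $\alpha>s_*$.

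(ii) If $d=2$, or if $A$ satisfies the Cordes condition or belongs to $VMO$, one can take $s=0$. Thus a planar equation with measurable coefficients has positive H\"older continuous solutions exactly when $\sigma$ is H\"older continuous, and then all its nonnegative solutions satisfy the Harnack inequality. For $VMO$ matrices the equivalence holds in every dimension and for every H\"older exponent in $(0,1)$.

(iii) The criterion is easy to check. If $b\in L^p_{loc}$ with $p>d$, it holds when each $a^{ij}$ is H\"older continuous in just one of the variables $x_i$, $x_j$ and measurable in all the others. The exponent can be arbitrary in the cases listed in (ii) and has to exceed $s_*$ in general. The criterion also yields an existence and uniqueness theorem of Hasminskii type.

The equivalence concerns positive solutions in a given class of continuous functions; we do not characterize the bare Harnack inequality. Nothing is asserted about solutions outside $H^s_{loc}$. The theorem covers Dini continuous matrices, but it rests on $L^2$-means and does not formally contain the results on Dini mean oscillation in $L^1$ (see \cite{DKL} for the difference between the two notions).

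In the usual approach $A$ is compared on a small ball with a constant matrix. We compare it with $A-\sigma I$. This matrix is as rough as $A$, but the corresponding equation has a constant solution. Such equations have a hidden divergence structure, familiar from \cite{Bauman2} and \cite{AL}, where it is obtained by multiplying $L$ by a positive solution; one-sided bounds on $L^{*}1$ also appear in \cite{Fig}. However, the perturbation $\Delta(\sigma\varrho)$ does not belong to $H^{-1}$, so the energy method does not apply to it. This difficulty is overcome by a coercivity estimate that gives solvability in $H^s$ below the energy space. The final iteration is of Campanato type, as in \cite{DK}.

Equations with a constant solution are studied in \S2. The criterion is proved in \S3, and \S4 deals with positive and probability solutions on the whole space.

\section{Equations with a constant solution}

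Let us first explain the idea for smooth coefficients. Suppose that an operator
$$
\cL v=\tr(MD^2v)+\langle\beta,\nabla v\rangle
$$
satisfies $\cL^{*}1=0$. Then $\cL(v^2)$ has zero integral for compactly supported $v$, so
$$
-\int v\,\cL v\,dx=\int\langle M\nabla v,\nabla v\rangle\,dx .
$$
No derivatives of $M$ occur here. We shall apply this identity to the high frequency part of $v$. The interaction with the low frequency part is controlled by the boundedness of $M$, because $\cL$ is in nondivergence form. Integration over the cut-off frequency then gives coercivity in $H^{1+t}$ for small $t>0$, and by duality $\cL^{*}$ can be inverted in $H^{1-t}$. (If $\dv M=0$ and $\beta=0$, some gain of this kind also follows from \v Sne\u{\i}berg's theorem \cite{Sn}. That theorem needs bounds for $\cL$ on both sides of $t=0$, which we do not have.)

Below $B_r=B(0,r)$, $f_B$ is the mean of $f$ over $B$, and $|A|$ is the Hilbert--Schmidt norm. We write $\|\cdot\|$ for the norm of $L^2(\R^d)$ and $H^t$ for $W^{t,2}(\R^d)$, and put $\|v\|_{\dot H^t}=\|\,|D|^tv\|$. The following conditions are used in the whole paper.

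\smallskip
$\bf H_a$ \ The matrix $A$ is symmetric and $I\le A(x)\le KI$.

\smallskip
$\bf H_b$ \ We have $b\in L^p_{loc}$, where $d\le p<\infty$ and $p>2$.

\smallskip
$\bf H_s$ \ The number $s$ and the matrix $A$ satisfy one of the following:

(a) $s_*<s<1$, with $s_*$ from \eqref{sstar}, and $A$ is arbitrary;

(b) $s=0$ and $(d-1+\varepsilon_0)|A|^2\le(\tr A)^2$ for some $\varepsilon_0\in(0,1)$ (the Cordes condition);

(c) $s=0$ and $A$ belongs locally to $VMO$.

\smallskip
The lower bound in $\bf H_a$ is just a normalization. If $d=2$, then (b) follows from $\bf H_a$. Define $q$ by $1/q=1/2-1/p$, so that $H^1\subset L^q$. In this section the constants depend only on $d,K,p,s$ and on $\varepsilon_0$ or the $VMO$ modulus.

Let $0<\delta\le1/2$. An operator $\cL$ on $B_2$ with a symmetric matrix $M$ is called \emph{$\delta$-balanced} if
$$
\cL^{*}1=0\ \text{ in }B_2,\qquad |M-A|\le\delta,\qquad \|\beta\|_{L^p(B_2)}\le\delta,
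$$
where $A$ is some matrix field on $B_3$ satisfying $\bf H_a$ and $\bf H_s$. In case (c) we also require that $\|A-A_{B_1}\|_{L^2(B_1)}\le\delta$.

Every such operator will be extended to $\R^d$. Fix $\chi\in C_0^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{3/2}$, and put
$$
M_0=\tfrac12(K+1)I,\qquad \mu=\tfrac12\sqrt d\,(K-1).
$$
Replace $M$, $A$, $\beta$ by $\chi M+(1-\chi)M_0$, $\chi A+(1-\chi)M_0$, $\chi\beta$, keeping the notation. Nothing changes in $B_{3/2}$. On $\R^d$ we have
\begin{equation}\label{bounds}
M\ge(1-\delta)I,\qquad |M-M_0|\le\mu+\delta,\qquad \|\langle\beta,\nabla v\rangle\|\le C\delta\|\nabla v\|_{H^1}.
\end{equation}
The Cordes condition is preserved, since it defines a convex cone containing $I$. The $VMO$ modulus remains under control.

Let $\cL'$ be the original operator minus $\tr(M_0D^2)$, and let $M'$ be its matrix. For $\psi\in C_0^\infty(\R^d)$ the function $\cL'(\chi\psi)$ has zero integral. Hence the extended operator satisfies
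\begin{equation}\label{defect}
\int\cL\psi\,dx=\int\chi\cL'\psi\,dx=\int\bigl(\langle f,\nabla\psi\rangle+g\psi\bigr)\,dx ,
\end{equation}
where $f=-2M'\nabla\chi$ and $g=-\cL'\chi$ vanish in $B_{3/2}$ and $\|f\|_{L^\infty}+\|g\|_{L^p}\le C$. Taking $\psi=uv$, we obtain, first for test functions and then for all $u,v\in H^2$,
\begin{equation}\label{prod}
\Bigl|\int\bigl(u\cL v+v\cL u+2\langle M\nabla u,\nabla v\rangle\bigr)dx\Bigr|
\le C\bigl(\|u\|_{H^1}\|v\|+\|u\|\,\|v\|_{H^1}\bigr).
\end{equation}
In particular,
\begin{equation}\label{energy}
-\int v\cL v\,dx\ge(1-\delta)\|\nabla v\|^2-C\|v\|_{H^1}\|v\|\ge\tfrac14\|v\|^2_{H^1}-\kappa_0\|v\|^2
\end{equation}
with a constant $\kappa_0>0$, which we fix.

\begin{lemma}\label{bounded}
For a $\delta$-balanced operator we have
$$
\Bigl|\int u\,\cL v\,dx\Bigr|\le C\|u\|_{H^s}\|v\|_{H^{2-s}},\qquad u\in H^s,\ v\in H^2 .
$$
Thus $\cL\colon H^{2-s}\to H^{-s}$ and $\cL^{*}\colon H^s\to H^{s-2}$ are bounded.
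\end{lemma}
\begin{proof}
The case $s=0$ follows from \eqref{bounds}. Let $0<s<1$. Write $u=\sum_{j\ge0}u_j$ and $v=\sum_{k\ge0}v_k$, where the $j$th term has frequencies in $\{2^{j-1}\le|\xi|<2^j\}$, or in $\{|\xi|<1\}$ if $j=0$. By \eqref{bounds}, the integral of $u_j\cL v_k$ does not exceed $C4^k\|u_j\|\|v_k\|$ in absolute value. By \eqref{prod}, it does not exceed $C(4^j+2^{j+k})\|u_j\|\|v_k\|$ either. We use the first bound for $j\ge k$ and the second one for $j<k$. This gives
$$
\Bigl|\int u_j\cL v_k\,dx\Bigr|\le C2^{-\min(s,1-s)|j-k|}\cdot2^{sj}\|u_j\|\cdot2^{(2-s)k}\|v_k\| .
$$
It remains to sum in $j$ and $k$.
\end{proof}

\begin{proposition}\label{iso}
There is $\delta_0\in(0,1/2]$ with the following property. For every $\delta_0$-balanced operator there is a function $V$ with $\kappa_0\le V\le C$ such that
$$
V-\cL^{*}\colon H^s\to H^{s-2}
$$
is invertible and the norm of the inverse is at most $C$.
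\end{proposition}
\begin{proof}
By duality, it suffices to invert $V-\cL\colon H^{2-s}\to H^{-s}$.

\emph{Case} (a). Put $t=1-s$. Since $s_*=1-(1+\mu^2)^{-1/2}$, we have
\begin{equation}\label{thr}
\frac{\mu t}{\sqrt{1-t^2}}<1 .
\end{equation}
Let $v\in H^2$. For $\lambda>0$ write $v=v_\lambda+v^\lambda$, where $v_\lambda$ has frequencies $|\xi|\le\lambda$ and $v^\lambda$ has frequencies $|\xi|>\lambda$. The functions $v^\lambda$ and $\tr(M_0D^2v_\lambda)$ are orthogonal. Therefore,
$$
-\int v^\lambda\cL v\,dx=-\int v^\lambda\cL v^\lambda\,dx
-\int v^\lambda\Bigl(\tr\bigl((M-M_0)D^2v_\lambda\bigr)+\langle\beta,\nabla v_\lambda\rangle\Bigr)dx .
$$
By \eqref{energy} and \eqref{bounds},
\begin{multline}\label{onefreq}
-\int v^\lambda\cL v\,dx\ge(1-\delta)\|\nabla v^\lambda\|^2-(\mu+C\delta)\|v^\lambda\|\,\|D^2v_\lambda\|\\
-C\|v^\lambda\|\bigl(\|v^\lambda\|_{H^1}+\|\nabla v\|\bigr).
\end{multline}
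We integrate this inequality over $(0,\infty)$ against the measure $\nu(d\lambda)=2t\lambda^{2t-1}d\lambda$. Let $E=\|v\|_{\dot H^{1+t}}^2$. The theorems of Plancherel and Fubini give
$$
\int v^\lambda\,d\nu=|D|^{2t}v,\qquad \int\|\nabla v^\lambda\|^2d\nu=E,
$$
$$
\int\lambda^2\|v^\lambda\|^2d\nu=\frac{t}{1+t}\,E,\qquad
\int\lambda^{-2}\|D^2v_\lambda\|^2d\nu=\frac{t}{1-t}\,E .
$$
By the Cauchy inequality,
$$
\int\|v^\lambda\|\,\|D^2v_\lambda\|\,d\nu\le\frac{t}{\sqrt{1-t^2}}\,E,\qquad
\int\|v^\lambda\|\,\|v^\lambda\|_{H^1}d\nu\le C\|v\|_{H^t}\|v\|_{H^{1+t}} .
$$
Moreover, $\int\|v^\lambda\|\,d\nu\le C\|v\|_{H^{1+t}}$, because $\|v^\lambda\|\le\min(\|v\|,\lambda^{-1-t}E^{1/2})$ and $t<1$. In view of \eqref{thr}, there are $c>0$ and $\delta_0>0$ such that for $\delta\le\delta_0$
$$
-\int |D|^{2t}v\;\cL v\,dx\ge cE-C\|v\|_{H^1}\|v\|_{H^{1+t}} .
$$
Put $J=1+|D|^{2t}$. We add \eqref{energy} and use the inequality $\|v\|_{H^1}\le\varepsilon\|v\|_{H^{1+t}}+C_\varepsilon\|v\|$. For a sufficiently large constant $\kappa\ge\kappa_0$ we arrive at
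$$
\int Jv\,(\kappa v-\cL v)\,dx\ge c'\|v\|^2_{H^{1+t}},\qquad c'>0 .
$$
The operator $J$ is an isomorphism from $H^{1+t}=H^{2-s}$ onto $H^{1-t}=H^s$. By Lemma~\ref{bounded}, the form $(v,w)\mapsto\langle\kappa v-\cL v,Jw\rangle$ is bounded on $H^{1+t}$, and we have shown that it is coercive. The Lax--Milgram theorem gives the assertion with $V=\kappa$.

\emph{Case} (b). We use the classical argument of \cite{Tal}. Put $V=\kappa_0|A|^2/\tr A$, so that $\kappa_0\le V\le K\kappa_0$. The matrix $Q=\kappa_0V^{-1}A-I$ satisfies $|Q|^2\le1-\varepsilon_0$, and
$$
\kappa_0V^{-1}\bigl(Vv-\tr(AD^2v)\bigr)=(\kappa_0-\Delta)v-\tr(QD^2v).
$$
Since $\|D^2v\|\le\|(\kappa_0-\Delta)v\|$, the operator $V-\tr(AD^2)$ from $H^2$ to $L^2$ is invertible. It differs from $V-\cL$ by an operator of norm at most $C\delta$.

\emph{Case} (c). For a sufficiently large constant $V\ge\kappa_0$, the operator $V-\tr(AD^2)$ from $H^2$ to $L^2$ is invertible, with bounds depending only on $d$, $K$ and the $VMO$ modulus \cite[Chapter 6, Section 4, Theorem 1]{Kr}. We conclude as in case (b).
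\end{proof}

\begin{corollary}\label{solv}
There is $r_0\in(0,1/4)$ such that for every $\delta_0$-balanced operator one can find a linear operator $S\colon H^{s-2}\to H^s$ of norm at most $C$ with
$$
\cL^{*}SG=G\quad\text{in }B_{r_0}\qquad\text{for all }G\in H^{s-2}.
$$
\end{corollary}
\begin{proof}
Since $\|\psi\|_{L^2(B_{r_0})}\le Cr_0^{d/p}\|\psi\|_{H^{2-s}}$, multiplication by $V1_{B_{r_0}}$ has norm at most $Cr_0^{d/p}$ as an operator from $H^s$ to $H^{s-2}$. For small $r_0$ we can therefore take $S=(\cL^{*}-V+V1_{B_{r_0}})^{-1}$.
\end{proof}

The next proposition shows that solutions of class $H^s$ lie in the energy space and satisfy Caccioppoli inequalities at all levels. We decrease $\delta_0$ if necessary.

\begin{proposition}\label{dg}
Let $\cL$ be $\delta_0$-balanced, let $0<R\le1$, and let $z\in H^s_{loc}(B_R)$ satisfy $\cL^{*}z=0$ in $B_R$. Then $z\in H^1_{loc}(B_R)$. If $w=(z-c)_+$ or $w=(z-c)_-$ with $c\in\R$, then
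\begin{equation}\label{kato}
\int\zeta\langle M\nabla w,\nabla w\rangle\,dx\le\frac12\int w^2\cL\zeta\,dx
\qquad\text{for all }0\le\zeta\in C_0^\infty(B_R).
\end{equation}
Moreover, for all balls $B(x,r)\subset B(x,r')\Subset B_R$,
\begin{equation}\label{cacc}
\int_{B(x,r)}|\nabla w|^2\,dy\le\frac{C(d,K)}{(r'-r)^2}\int_{B(x,r')}w^2\,dy .
\end{equation}
\end{proposition}
\begin{proof}
Take an open set $U\Subset B_R$ containing the support of $\zeta$, and $\eta\in C_0^\infty(B_R)$ equal to $1$ on $U$. Put $u=\eta z\in H^s$. Testing the equation with $\eta\psi$, we find
$$
\int u\,\cL\psi\,dx=-\int z\bigl(2\langle M\nabla\eta,\nabla\psi\rangle+\psi\cL\eta\bigr)dx .
$$
Hence $G=Vu-\cL^{*}u$ belongs to $H^{-1}$, and $G=Vu$ in $U$.

Let $\cL_n$ be the operator with mollified coefficients $M_n$, $\beta_n$. It satisfies \eqref{bounds}, as well as \eqref{defect} with mollified $f$ and $g$. So \eqref{energy} holds for $\cL_n$ with the same constants, and $\cL_n^{*}1=0$ in $B_1$ for large $n$. The coefficients of $\cL_n$ are smooth with bounded derivatives. The Lax--Milgram theorem gives $u_n\in H^1$ such that
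$$
Vu_n-\cL_n^{*}u_n=G,\qquad \|u_n\|_{H^1}\le4\|G\|_{H^{-1}} .
$$
For every test function $\psi$ we have $\cL_n\psi\to\cL\psi$ in $L^2$. Therefore each weak limit point $u'\in H^1$ of $\{u_n\}$ satisfies $Vu'-\cL^{*}u'=G$. By Proposition \ref{iso}, $u'=u$. Thus $u\in H^1$, and $u_n\to u$ weakly in $H^1$ and strongly in $L^2_{loc}$.

In $U$ we have $\cL_n^{*}u_n=V(u_n-u)$, so $u_n\in H^2_{loc}(U)$. Since $\cL_n^{*}1=0$, the operator $\cL_n^{*}$ written in nondivergence form has no zero order term. For $w_n=(u_n-c)_\pm$ the chain rule yields
$$
\tfrac12\cL_n^{*}(w_n^2)=\pm w_nV(u_n-u)+\langle M_n\nabla w_n,\nabla w_n\rangle\quad\text{in }U .
$$
We multiply by $\zeta$, integrate and let $n\to\infty$. The first term on the right tends to zero. Next, $w_n\to w$ in $L^2(U)$ and $\{w_n\}$ is bounded in $L^q(U)$, so $w_n^2\to w^2$ in $L^{p/(p-1)}(U)$, while $\cL_n\zeta\to\cL\zeta$ in $L^p$. Finally, $M_n^{1/2}\nabla w_n\to M^{1/2}\nabla w$ weakly in $L^2(U)$. This proves \eqref{kato}.

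Now take $\zeta=\varphi^2$, where $\varphi$ is a standard cut-off function between $B(x,r)$ and $B(x,r')$. The term containing the drift is at most
$$
\|\beta\|_{L^p}\|\varphi w\|_{L^q}\|w\nabla\varphi\|\le C(d,p)\,\delta_0\|\nabla(\varphi w)\|\,\|w\nabla\varphi\| .
$$
If $C(d,p)\delta_0\le1$, then Young's inequality gives \eqref{cacc}.
\end{proof}

Inequalities \eqref{cacc} mean that $z$ belongs to the De Giorgi class. By De Giorgi's theorem (see \cite[Chapter 7]{Gi}) there is $\gamma_0=\gamma_0(d,K)\in(0,1)$ such that, for $r\le R/2$,
\begin{equation}\label{holder}
\sup_{B_{R/2}}|z|+(R/r)^{\gamma_0}\osc_{B_r}z\le CR^{-d/2}\|z\|_{L^2(B_R)} .
\end{equation}
By the theorem of DiBenedetto and Trudinger \cite{DT},
\begin{equation}\label{dt}
\sup_{B_{R/2}}z\le C\inf_{B_{R/2}}z\qquad\text{if }z\ge0 .
\end{equation}
We put $\gamma_*=\gamma_0$ in cases (a) and (b), and $\gamma_*=1$ in case (c).

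For a ball $B$ of radius $r$ define the scale invariant seminorms
$$
[f]_{s,B}^2=r^{2s-d}\int_B\int_B\frac{|f(x)-f(y)|^2}{|x-y|^{d+2s}}\,dx\,dy\quad(0<s<1),
$$
$$
[f]_{0,B}^2=r^{-2d}\int_B\int_B|f(x)-f(y)|^2\,dx\,dy .
$$
We recall that
\begin{equation}\label{poinc}
r^{-d/2}\|f-f_B\|_{L^2(B)}\le C[f]_{s,B},\qquad [f]_{s,B}\le Cr^{1-d/2}\|\nabla f\|_{L^2(B)},
\end{equation}
and that $[f]_{s,B'}\le C(r/r')^{d/2}[f]_{s,B}$ for a ball $B'\subset B$ of radius $r'$.

\begin{corollary}\label{decay}
Let $\cL$ be $\delta$-balanced, $\delta\le\delta_0$, and let $z\in H^s(B_{r_0})$ satisfy $\cL^{*}z=0$ in $B_{r_0}$. Then for $0<\theta\le r_0/8$
$$
[z]_{s,B_\theta}\le C\bigl(\theta^{\gamma_*}+\delta\theta^{-d/2}\bigr)\|z\|_{L^2(B_{r_0})} .
$$
\end{corollary}
\begin{proof}
By \eqref{poinc} and \eqref{cacc} we have $[z]_{s,B_\theta}\le C\osc_{B_{2\theta}}z$. In cases (a) and (b) it remains to apply \eqref{holder}.

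In case (c) put $\bar A=A_{B_1}$. In $B_{r_0/2}$ we have
$$
\tr(\bar AD^2z)=\partial_{x_i}\partial_{x_j}\bigl((\bar A-M)^{ij}z\bigr)+\dv(\beta z).
$$
By \eqref{holder}, the norms of $(\bar A-M)z$ and $\beta z$ in $L^2(B_{r_0/2})$ are at most $C\delta\|z\|_{L^2(B_{r_0})}$. Extending these functions by zero and taking the potential of the right-hand side, we obtain a particular solution $z_1$ with the same bound in $L^2(B_{r_0/2})$. The difference $z-z_1$ solves a homogeneous equation with constant coefficients, and the interior gradient estimate completes the proof.
\end{proof}

\section{A criterion for the regularity of solutions}

A positive function $\omega$ on $(0,\infty)$ will be called an \emph{admissible modulus} if $r^{-\gamma}\omega(r)$ is nonincreasing for some $\gamma\in(0,\gamma_*)$ and
$$
\widehat\omega(r)=\int_0^r\frac{\omega(t)}{t}\,dt<\infty .
$$
The main example is $\omega(r)=r^\gamma$. For every admissible modulus, $\omega(cr)\le c\,\omega(r)$ if $c\ge1$, and $\sum_{k\ge0}\omega(\vartheta^kr)\le C(\vartheta)\widehat\omega(r)$ if $0<\vartheta<1$.

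Let $X^s_\omega(\Omega)$ be the space of all $f\in H^s_{loc}(\Omega)$ such that
$$
N_D(f)=\sup_{B(x,r)\subset D}\frac{[f]_{s,B(x,r)}}{\omega(r)}<\infty\qquad\text{for every open set }D\Subset\Omega .
$$
Only small balls matter here. Comparing means over dyadic balls, we see from \eqref{poinc} that $f$ has a continuous version and
\begin{equation}\label{osc}
\osc_{B(x,r)}f\le CN_D(f)\,\widehat\omega(r)\qquad\text{if }B(x,2r)\subset D .
\end{equation}
Hence $X^s_\omega$ is an algebra, and it contains $1/f$ along with every strictly positive $f$. If $\omega(r)=r^\gamma$, then $X^0_\omega=C^\gamma_{loc}$. In addition, for this $\omega$,
\begin{equation}\label{emb}
C^\alpha_{loc}\subset X^s_\omega\ \text{ if }\alpha>s,\ \alpha\ge\gamma;\qquad
W^{1,p}_{loc}\subset X^s_\omega\ \text{ if }1-d/p\ge\gamma .
\end{equation}

\begin{theorem}\label{main}
Let conditions $\bf H_a$, $\bf H_b$ and $\bf H_s$ be fulfilled in $\Omega$, and let $\omega$ be an admissible modulus. The following are equivalent.

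{\rm (i)} $L^{*}1=\Delta\sigma$ for some $\sigma\in X^s_\omega(\Omega)$.

{\rm (ii)} For every compact set in $\Omega$ there is a number $N$ such that, for all $x$ in this set and all sufficiently small $r$ {\rm(}uniformly in $x${\rm)},
$$
\Bigl|\int L\psi\,dy\Bigr|\le N\omega(r)\,r^{d/2-s}\|\psi\|_{\dot H^{2-s}},\qquad\psi\in C_0^\infty(B(x,r)).
$$

{\rm (iii)} Every point of $\Omega$ has a neighborhood $U$ in which equation \eqref{eq1} has a strictly positive solution of class $X^s_\omega(U)$.

Suppose that these conditions hold. Then every solution $\varrho\in H^s_{loc}(\Omega)$ belongs to $X^s_\omega(\Omega)$. For all concentric balls $D\Subset D'\Subset\Omega$ we have
\begin{equation}\label{apriori}
\sup_D|\varrho|+N_D(\varrho)\le C\|\varrho\|_{L^2(D')},
\end{equation}
and, if $\varrho\ge0$,
\begin{equation}\label{harnack}
\sup_D\varrho\le C\inf_D\varrho .
\end{equation}
The constant $C$ depends only on $d,K,p,s,\omega$, the radii of $D$ and $D'$, a bound for $N_{D'}(\sigma)$, the number $\varepsilon_0$ or the $VMO$ modulus in cases {\rm (b)} and {\rm (c)}, and the rate at which $r^{1-d/p}\|b\|_{L^p(B(x,r))}$ tends to zero with $r$, uniformly over balls in $D'$.
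\end{theorem}

We need two lemmas. The first one shows that functions of class $X^s_\omega$ are multipliers of $H^s$.

\begin{lemma}\label{mult}
Let $\tau\in L^\infty(\R^d)$, and let $\varpi_j$ be the supremum of $[\tau]_{s,B}$ over all balls of radius $d\,2^{-j}$. Then
$$
\|\tau u\|_{H^s}\le C\Bigl(\|\tau\|_{L^\infty}+\sum_{j\ge0}\varpi_j\Bigr)\|u\|_{H^s}.
$$
\end{lemma}
\begin{proof}
We may assume that $s>0$. By the product rule for differences, it suffices to estimate the function $(x,y)\mapsto u(x)$ in $L^2(\pi)$, where
$$
\pi(dx\,dy)=1_{\{|x-y|<1\}}\frac{|\tau(x)-\tau(y)|^2}{|x-y|^{d+2s}}\,dx\,dy .
$$
Let $E_k$ denote averaging over the dyadic cubes of side $2^{-k}$. Then
$$
\|u-E_ku\|^2\le2^{kd}\iint_{|x-y|\le\sqrt d\,2^{-k}}|u(x)-u(y)|^2dx\,dy,
$$
whence $\sum_{k\ge0}4^{sk}\|u-E_ku\|^2\le C\|u\|_{H^s}^2$. Put $u_0=E_0u$ and $u_j=E_ju-E_{j-1}u$. It follows that $\|u_j\|\le C2^{-sj}\|u\|_{H^s}$.

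On the set $\{2^{-k-1}\le|x-y|<2^{-k}\}$ we write
$$
u(x)=(u-E_ku)(x)+\sum_{j=0}^{k}u_j(x).
$$
The square of the $L^2(\pi)$-norm of the first term is at most $C\|\tau\|^2_{L^\infty}\sum_k4^{sk}\|u-E_ku\|^2$. The term $u_j$ is present only when $|x-y|<2^{-j}$. It is constant on each dyadic cube $Q$ of side $2^{-j}$, and
$$
\pi\bigl(x\in Q,\ |x-y|<2^{-j}\bigr)\le C4^{sj}|Q|\,\varpi_j^2 .
$$
So its norm is at most $C2^{sj}\varpi_j\|u_j\|\le C\varpi_j\|u\|_{H^s}$. Summation in $j$ finishes the proof.
\end{proof}

Let us fix the notation for rescaling. The center $x$ ranges over a compact subset of $\Omega$, and $r$ is small. Put $f^r(y)=f(x+ry)$, and let $L^r$ be the operator with coefficients $A^r$ and $rb^r$. Then $L^{*}\varrho=0$ is equivalent to $(L^r)^{*}\varrho^r=0$, and \eqref{sigma} becomes $(L^r)^{*}1=\Delta\sigma^r$. Note that
$$
\|rb^r\|_{L^p(B_2)}=r^{1-d/p}\|b\|_{L^p(B(x,2r))}\to0\qquad\text{as }r\to0,
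$$
uniformly in $x$. Put also
$$
f_r=\chi\cdot\bigl(f^r-(f^r)_{B_2}\bigr),\qquad\text{so that}\qquad\|f_r\|_{H^s}\le C[f]_{s,B(x,2r)} .
$$
Suppose that $f\in X^s_\omega$. By \eqref{osc}, $|f^r-(f^r)_{B_2}|\le C\widehat\omega(r)$ on $B_{2+2d}$. Hence $[f_r]_{s,B}\le C(\omega(rt)+t\widehat\omega(r))$ for all balls $B$ of radius $t\le d$. Lemma \ref{mult} gives
\begin{equation}\label{loc}
\|f_r\|_{H^s}\le C\omega(r),\qquad \|f_ru\|_{H^s}\le C\widehat\omega(r)\|u\|_{H^s}.
\end{equation}

Assume now condition (i) of the theorem. On $B_2$ consider the operator
$$
\cL=L^r-\bigl(\sigma^r-(\sigma^r)_{B_2}\bigr)\Delta .
$$
It satisfies $\cL^{*}1=0$. For any given $\delta>0$ it is $\delta$-balanced if $r$ is small enough, by \eqref{osc}. With $\tau=\sigma_r$ we have
\begin{equation}\label{split}
(L^r)^{*}u=\cL^{*}u+\Delta(\tau u)\qquad\text{in }B_{3/2}.
\end{equation}

\begin{lemma}\label{iter}
Suppose that condition {\rm (i)} holds. For every compact subset of $\Omega$ there is $R_0>0$ with the following property. Let $x$ be in this subset, let $R\le R_0$, and let $\varrho\in H^s(B(x,R))$ be a solution in $B(x,R)$. Put $e=[\varrho]_{s,B(x,R)}$ and $m=\varrho_{B(x,R)}$. Then for $0<t\le R$
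$$
[\varrho]_{s,B(x,t)}\le C\omega(t)\Bigl(\frac{e}{\omega(R)}+|m|\Bigr),\qquad
|\varrho_{B(x,t)}-m|\le C\bigl(e+\widehat\omega(R)|m|\bigr).
$$
\end{lemma}
\begin{proof}
Let $r=R/2$ and $u=\varrho_r$. Then $\|u\|_{H^s}\le Ce$ and $\varrho^r=u+m$ in $B_{3/2}$. Since $\cL^{*}1=0$, identity \eqref{split} gives
$$
\cL^{*}u=G\quad\text{in }B_{3/2},\qquad G=-\Delta(\tau u+m\tau).
$$
Put $w=SG$, with $S$ from Corollary \ref{solv}. By \eqref{loc},
$$
\|w\|_{H^s}\le C\bigl(\widehat\omega(r)e+\omega(r)|m|\bigr).
$$
The function $z=u-w$ satisfies $\cL^{*}z=0$ in $B_{r_0}$. Applying Corollary \ref{decay} to it, we obtain
$$
[\varrho]_{s,B(x,\theta r)}\le C\bigl(\theta^{\gamma_*}+\delta\theta^{-d/2}+\widehat\omega(r)\theta^{-d/2}\bigr)e+C\theta^{-d/2}\omega(r)|m| .
$$
Here $C$ does not depend on $\theta$, $\delta$ or $r$. Put $\vartheta=\theta/2$. Since $\gamma<\gamma_*$, we can choose first $\theta$, then $\delta$, and then $R_0$ so that the factor in front of $e$ is at most $\vartheta^\gamma/2$.

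Let $e_k$ and $m_k$ be the seminorm and the mean of $\varrho$ on $B(x,\vartheta^kR)$, and let $\omega_k=\omega(\vartheta^kR)$. The estimate just proved, applied to each of these balls, and \eqref{poinc} give
\begin{equation}\label{rec}
e_{k+1}\le\tfrac12\vartheta^\gamma e_k+C\omega_k|m_k|,\qquad |m_{k+1}-m_k|\le Ce_k .
\end{equation}
Summing, we find
$$
\sum_{k\le n}e_k\le2e+C\widehat\omega(R)\max_{k\le n}|m_k|,\qquad
\max_{k\le n}|m_k-m|\le C\sum_{k\le n}e_k .
$$
If $R_0$ is small enough, it follows that
$$
\sup_k|m_k|\le2|m|+Ce,\qquad \sum_ke_k\le C\bigl(e+\widehat\omega(R)|m|\bigr).
$$
This yields the second assertion. Next, $\omega_{k+1}\ge\vartheta^\gamma\omega_k$, so \eqref{rec} implies
$$
\frac{e_{k+1}}{\omega_{k+1}}\le\frac12\,\frac{e_k}{\omega_k}+C(|m|+e).
$$
Hence $e_k\le C\omega_k\bigl(e/\omega(R)+|m|\bigr)$, which yields the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
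(i)$\Rightarrow$(iii). Rescale around a point $x_0$ with a small $r$. By \eqref{loc}, the mapping
$$
w\mapsto-S\Delta(\tau w+\tau)
$$
is a contraction of $H^s$, and its fixed point satisfies $\|w\|_{H^s}\le C\omega(r)$. By \eqref{split},
$$
(L^r)^{*}(1+w)=\cL^{*}w+\Delta(\tau w+\tau)=0\qquad\text{in }B_{r_0}.
$$
Thus the function $\varrho_0$ defined by $\varrho_0^r=1+w$ solves \eqref{eq1} in $B(x_0,2R)$, where $R=r_0r/2$. Apply Lemma \ref{iter} to the balls $B(x,R)$ with $x\in U=B(x_0,R)$. For these balls $e+|m-1|\le C\omega(r)\le C\omega(R)$. Consequently,
\begin{equation}\label{rho0}
N_U(\varrho_0)\le C,\qquad |\varrho_0-1|\le C\widehat\omega(r)\quad\text{in }U .
\end{equation}
For small $r$ this solution is strictly positive.

(iii)$\Rightarrow$(ii). Let $\varrho\in X^s_\omega(U)$ be a strictly positive solution, and let $x$ range over a compact subset of $U$. Put $g=\varrho(x)/\varrho\in X^s_\omega(U)$. The operator $\cL=L^r/g^r$ satisfies $\cL^{*}1=0$, and it is $\delta_0$-balanced for small $r$, because $\varrho$ is continuous. For $\psi\in C_0^\infty(B_1)$, Lemma \ref{bounded} and \eqref{loc} give
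$$
\Bigl|\int L^r\psi\,dy\Bigr|=\Bigl|\int g^r\cL\psi\,dy\Bigr|=\Bigl|\int g_r\cL\psi\,dy\Bigr|\le C\omega(r)\|\psi\|_{H^{2-s}} .
$$
On $C_0^\infty(B_1)$ the norms of $H^{2-s}$ and $\dot H^{2-s}$ are equivalent, so this is the rescaled form of (ii). Any compact subset of $\Omega$ is covered by finitely many compact sets of the type considered.

(ii)$\Rightarrow$(i). Let $\sigma$ be any distribution in $\Omega$ satisfying \eqref{sigma}. Take $\eta\in C_0^\infty(B_1)$ equal to $1$ on $B_{1/2}$. By (ii), the distribution $\eta\,(L^r)^{*}1$ has norm at most $C\omega(r)$ in $H^{s-2}$. Its Newtonian potential $w$ therefore satisfies $\|w\|_{H^s(B_1)}\le C\omega(r)$, and $\sigma^r-w$ is harmonic in $B_{1/2}$. It follows that $\sigma\in H^s_{loc}(\Omega)$ and
$$
[\sigma]_{s,B(x,\theta r)}\le C\theta\,[\sigma]_{s,B(x,r)}+C\theta^{-d/2}\omega(r),\qquad0<\theta\le1/4 .
$$
Choose $\theta$ with $C\theta\le\theta^\gamma/2$. Iterating as at the end of the proof of Lemma \ref{iter}, we obtain $\sigma\in X^s_\omega(\Omega)$.

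It remains to prove the assertions about an arbitrary solution $\varrho\in H^s_{loc}(\Omega)$. By Lemma \ref{iter}, $\varrho\in X^s_\omega(\Omega)$. Let $x_0\in\overline D$, and take $\varrho_0$ and $U=B(x_0,R)$ as in \eqref{rho0}. The function $h=\varrho/\varrho_0$ belongs to $X^s_\omega(U)$. The operator $\varrho_0L$ satisfies
$$
(\varrho_0L)^{*}1=0,\qquad(\varrho_0L)^{*}h=0\qquad\text{in }U .
$$
By \eqref{rho0}, after rescaling $U$ to $B_2$ it is $\delta_0$-balanced, provided that $r$ is smaller than a number determined by the data. So Proposition \ref{dg} applies to $h$.

If $\varrho\ge0$, then \eqref{dt} and \eqref{rho0} give the Harnack inequality for $\varrho$ in $B(x_0,R/4)$. A chain of such balls yields \eqref{harnack}.

For any $\varrho$, estimates \eqref{cacc}, \eqref{holder} and \eqref{poinc} bound $\sup|h|$ and $[h]_s$ on $B(x_0,R/8)$ by $C\|\varrho\|_{L^2(U)}$. By \eqref{rho0}, the same bound holds for $\varrho=h\varrho_0$. Lemma \ref{iter} and a covering argument now give \eqref{apriori}.
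\end{proof}

For $s=0$ the theorem becomes a Schauder theorem with a converse.

\begin{corollary}\label{corH}
Assume $\bf H_a$ and $\bf H_b$. Suppose that either

{\rm (1)} $d=2$ or $A$ satisfies the Cordes condition, and $0<\gamma<\gamma_0(d,K)$, or

{\rm (2)} $A\in VMO$ and $0<\gamma<1$.

\noindent Then equation \eqref{eq1} has a strictly positive solution of class $C^\gamma$ near every point if and only if the function $\sigma$ in \eqref{sigma} belongs to $C^\gamma_{loc}$. In this case all solutions in $L^2_{loc}$ belong to $C^\gamma_{loc}$, and the nonnegative ones satisfy the Harnack inequality.
\end{corollary}

\begin{remark}\label{auto}\rm
Every nonnegative solution belongs to $L^2_{loc}$ if $d=2$ (see \cite[Theorem 1.5.2]{book}), and also if $A\in VMO$ and $p>d$ (see \cite[Theorem 2.1]{BSH17}). In these cases Corollary \ref{corH} applies to all nonnegative solutions.
\end{remark}

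For general measurable matrices we obtain the following theorem of De Giorgi--Nash--Moser type.

\begin{corollary}\label{corM}
Assume $\bf H_a$, and let $b\in L^p_{loc}$ with $p>d$. Suppose that
$$
\partial_{x_i}\partial_{x_j}a^{ij}=\Delta\sigma_0,\qquad\sigma_0\in C^\alpha_{loc},\quad s_*<\alpha<1 .
$$
Then near every point there is a strictly positive H\"older continuous solution. Every solution in $H^s_{loc}$ with $s_*<s<\alpha$ is locally H\"older continuous and, if nonnegative, satisfies the Harnack inequality. The constants do not involve any modulus of continuity of $A$.
\end{corollary}
\begin{proof}
The difference $\sigma_0-\sigma$ solves $\Delta(\sigma_0-\sigma)=\dv b$, so it belongs to $W^{1,p}_{loc}$. By \eqref{emb}, condition (i) of Theorem \ref{main} holds with $\omega(r)=r^\gamma$ whenever $0<\gamma<\min(\alpha,1-d/p,\gamma_0)$.
\end{proof}

\begin{example}\label{partial}\rm
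Let $0<\alpha<1$. Suppose that for each pair $(i,j)$ the function $a^{ij}$ is H\"older continuous of order $\alpha$ in \emph{one} of the variables $x_i$, $x_j$, uniformly with respect to the remaining variables, in which it is only measurable. Then $\sigma_0\in C^\alpha_{loc}$. Hence Corollary \ref{corM} applies if $\alpha>s_*$. If $d=2$ and $b\in L^p_{loc}$ with $p>2$, then all nonnegative solutions are H\"older continuous and satisfy the Harnack inequality, for any $\alpha>0$ and any $K$.
\end{example}
\begin{proof}
After multiplication by a cut-off function we may assume that $f=a^{ij}$ has compact support and is H\"older continuous in $x_i$. Let $\phi$ be a Schwartz function and $\phi_t=t^{-d}\phi(\cdot/t)$. The integral of $\partial_{y_i}\phi_t$ in $y_i$ vanishes. Therefore, with $e_i$ the $i$th basis vector,
$$
(\partial_{x_i}f*\phi_t)(x)=\int\partial_{y_i}\phi_t(y)\bigl(f(x-y)-f(x-y+y_ie_i)\bigr)dy=O(t^{\alpha-1}).
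$$
Thus $\partial_{x_i}f$ belongs to the Besov space $B^{\alpha-1}_{\infty,\infty}$, and $\partial_{x_j}\partial_{x_i}f\in B^{\alpha-2}_{\infty,\infty}$. The Newtonian potential of this distribution belongs locally to $B^\alpha_{\infty,\infty}=C^\alpha$ (see \cite{Tri}).
\end{proof}

\begin{remark}\rm
Suppose that $A$ has a Dini modulus of continuity $\omega_A$ and $p>d$. Subtracting the constant matrix $A(x)$ from $A$, we see that the inequality in (ii) holds for $s=0$ with $\omega_1(r)=\omega_A(r)+r^{1-d/p}$ in place of $\omega$. Up to a constant factor, $\omega_1$ is majorized on $(0,1]$ by the admissible modulus
$$
r^{1/2}\int_{\min(r,1)}^2\omega_1(t)\,t^{-3/2}\,dt .
$$
So Theorem \ref{main} recovers the Harnack inequality of \cite{BRS} for Dini continuous matrices.

The convergence of $\widehat\omega$ cannot be dropped, as a radial example of the classical type shows. Let $b=0$, $\ell=\ln(1/|x|)$, and
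$$
A=I+\ell^{-1}\frac{x\otimes x}{|x|^2},\qquad |x|<1/2 .
$$
The inequality in (ii) holds with $s=0$ and $\omega(r)=1/\ln(1/r)$. However, the unbounded function $\varrho=\ell(1+\ell)^{d-2}$ satisfies $\dv(\varrho A)=0$, so it is a solution.
\end{remark}

\section{Positive and probability solutions}

In this section $\Omega=\R^d$. We assume $\bf H_a$, $\bf H_b$, $\bf H_s$ and the equivalent conditions of Theorem \ref{main}. The next two theorems extend the existence theorem and the Hasminskii theorem of \cite[\S4]{BRS} to uniformly elliptic matrices that need not be continuous, for instance to those of Example \ref{partial}.

\begin{theorem}\label{exist}
Equation \eqref{eq1} has a strictly positive solution of class $X^s_\omega(\R^d)$.
\end{theorem}
\begin{proof}
We follow the approximation scheme of \cite{BRS}. Let $A_n$, $b_n$, $\sigma_n$ be mollifications of $A$, $b$, $\sigma$ with the same kernel, and let $L_n$ be the corresponding operators. Then $L_n^{*}1=\Delta\sigma_n$. Mollification preserves $\bf H_a$ and the Cordes condition. By Minkowski's inequality, the remaining quantities listed in Theorem \ref{main} are controlled on every ball uniformly in $n$.

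By \cite[Theorem 2.4.1]{book}, the equation $L_n^{*}\varrho_n=0$ has a positive smooth solution on $\R^d$. We normalize it by $\varrho_n(0)=1$. By \eqref{harnack}, \eqref{apriori} and \eqref{osc}, on each ball the functions $\varrho_n$ are uniformly bounded, uniformly separated from zero and equicontinuous. A subsequence converges locally uniformly to a positive function, which belongs to $X^s_\omega$ by Fatou's lemma. It solves \eqref{eq1}, since the coefficients converge in $L^1_{loc}$.
\end{proof}

\begin{theorem}\label{has}
Suppose in addition that there is a nonnegative function $W\in C^2(\R^d)$ such that $W(x)\to\infty$ as $|x|\to\infty$ and $LW\le-1$ outside a ball $B$. Then equation \eqref{eq1} has exactly one probability solution in $H^s_{loc}(\R^d)$. It is continuous and strictly positive.
\end{theorem}
\begin{proof}
The functions $\zeta_n=(1-W/n)_+^3$ are of class $C^2$, have compact support and increase to $1$. By convexity,
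\begin{equation}\label{lyap}
L\zeta_n\ge-\frac3n\Bigl(1-\frac Wn\Bigr)_+^2LW\ge-\frac3n\,1_B|LW| .
\end{equation}
Let $\varrho_1$ be the solution from Theorem \ref{exist}. The integral of $\varrho_1L\zeta_n$ vanishes, so the first inequality in \eqref{lyap} gives
$$
\int_{\R^d\setminus B}\Bigl(1-\frac Wn\Bigr)_+^2\varrho_1\,dx\le\int_B|LW|\varrho_1\,dx .
$$
Hence $\varrho_1$ is integrable, and we may assume that it is a probability solution.

Let $\varrho_2\in H^s_{loc}$ be another probability solution. By Theorem \ref{main}, $h=\varrho_2/\varrho_1$ belongs to $X^s_\omega$. On a small ball centered at $x_0$, the operator $\varrho_1(x_0)^{-1}\varrho_1L$ is $\delta_0$-balanced after rescaling, and $h$ solves its adjoint equation. Put $w=(1-h)_+$, so that $0\le w\le1$. By \eqref{kato}, a partition of unity and smoothing of $\zeta_n$,
$$
\int\zeta_n|\nabla w|^2\varrho_1\,dx\le\frac12\int w^2\,\varrho_1L\zeta_n\,dx=\frac12\int(w^2-1)\,\varrho_1L\zeta_n\,dx .
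$$
By \eqref{lyap}, the right-hand side is at most $\frac3{2n}\int_B|LW|\varrho_1\,dx$, which tends to zero. So $w$ is constant. A positive constant would mean that $\varrho_2<\varrho_1$ everywhere, which is impossible. Therefore $\varrho_2\ge\varrho_1$, and the equality of the integrals gives $\varrho_2=\varrho_1$.
\end{proof}

If $s=0$ and either $d=2$, or $A\in VMO$ and $p>d$, then by Remark \ref{auto} the solution is unique among all probability solutions.

The number $s_*$ is not claimed to be optimal. It is left open whether, for $d\ge3$ and arbitrary ellipticity, Corollary \ref{corM} remains true for every $\alpha>0$, as it does in the plane.

\end{document}
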